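\documentclass[11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\setR}{\mathbb{R}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dv}{div}

\title{Vector Balancing in Lebesgue Spaces by a Single Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reis and Rothvoss proved a tight bound on the $\ell_q$ discrepancy of partial colorings of vectors in the unit ball of $\ell_p$, together with a polynomial time algorithm. We give a short, self-contained proof of their theorem and of its consequence for full colorings. The partial coloring is the point of an explicit polytope nearest to a Gaussian vector. Integration by parts shows that this point makes many constraints tight. Because the nearest-point map is odd and Lipschitz, few of these are discrepancy constraints, so the rest are colored coordinates. No random walk and no lower bound on Gaussian measure is needed.
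\end{abstract}

\section{Introduction}

By a theorem of Spencer~\cite{Spe85}, any $n\le m$ vectors in $[-1,1]^m$ have a signed sum of $\ell_\infty$-norm $O(\sqrt{n\log(2m/n)})$. The proof first finds a \emph{partial coloring}, which fixes a constant fraction of the signs, and then recurses. Bansal~\cite{Ban10} gave the first efficient algorithm for the problem. Later, Lovett and Meka~\cite{LM15} found partial colorings by a random walk on the faces of a polytope, and Rothvoss~\cite{Rot17} found them by projecting a Gaussian vector onto a convex set of large Gaussian measure.

For vectors in the Euclidean unit ball, Koml\'os conjectured that the $\ell_\infty$ discrepancy is $O(1)$. This was recently proved by Guo, Fang and Lu~\cite{GFL26a}; see~\cite{KL26} for an elementary proof and~\cite{GFL26b} for an algorithm. Applied directly to vectors in the $\ell_p$ ball, it bounds their $\ell_q$ discrepancy by $O(m^{1/2-1/p+1/q})$ for $2\le p\le q$, which is weak when $m$ is much larger than $n$.

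The correct bound for partial colorings from $\ell_p$ to $\ell_q$ is due to Reis and Rothvoss~\cite{RR23}, who have given two proofs. The first bounds the Gaussian measure of the set of good colorings from below, using the \v{S}id\'ak--Khatri inequality. It then extends Rothvoss's algorithm to sets of measure $e^{-O(n)}$, using a Gaussian form of Urysohn's inequality and a union bound over sets of coordinates. The second proof~\cite[Theorem~16]{RR22} is the simplest earlier one that we know. It starts from a version of the Lovett--Meka theorem in which the endpoint of the walk is also subgaussian. It obtains an $\ell_p$ bound from subgaussianity and an $\ell_\infty$ bound by checking the exponential-sum hypothesis of that theorem, and interpolates. Most of its work lies in the analysis of the walk. Here we replace the walk by one projection, whose analysis takes less than a page, and a single moment computation controls all the norms.

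\medskip
\noindent\textbf{Notation.} The unit ball of the $\ell_p$-norm on $\setR^m$ is $B_p^m$. A matrix $\bm A\in\setR^{m\times n}$ has columns $\bm a_1,\dots,\bm a_n$ and rows $\bm A_1,\dots,\bm A_m$. For a random variable $X$ we put $\|X\|_{L^p}:=(\E|X|^p)^{1/p}$. For a nonempty closed convex set $K$, the point of $K$ nearest to $\bm z$ in the Euclidean norm is $\Pi_K(\bm z)$. Logarithms are natural.

\subsection{Our contribution}

We give a new proof of the main theorem of~\cite{RR23}, for the whole range of parameters and including the algorithm, which is randomized as in that paper.

\begin{theorem}[Reis and Rothvoss]\label{thm:partial}
Suppose that $n\le m$, that $2\le p\le q\le\infty$, and that $\bm a_1,\dots,\bm a_n\in B_p^m$. In expected polynomial time one can find $\bm x\in[-1,1]^n$ with at least $n/2$ entries in $\{-1,1\}$ and
\[
\Big\|\sum_{i=1}^n x_i\bm a_i\Big\|_q\le C\sqrt{\min\Big(p,\log\frac{2m}{n}\Big)}\cdot n^{1/2-1/p+1/q},
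\]
where $C$ is an absolute constant.
\end{theorem}

Their bound for full colorings follows by iteration.

\begin{theorem}[Reis and Rothvoss]\label{thm:full}
Under the same hypotheses, if $(p,q)\ne(2,\infty)$, then in expected polynomial time one can find $\bm x\in\{-1,1\}^n$ with
\[
\Big\|\sum_{i=1}^n x_i\bm a_i\Big\|_q\le \frac{C\sqrt{\min\big(p,\log\frac{2m}{n}\big)}}{1/2-1/p+1/q}\cdot n^{1/2-1/p+1/q},
\]
where $C$ is an absolute constant.
\end{theorem}

Both results come from two properties of the projection of a Gaussian onto a symmetric polytope
\begin{equation}\label{eq:polytope}
P=\{\bm x\in\setR^n: |\inn{\bm v_k}{\bm x}|\le c_k \text{ for all } k\in[N]\},\qquad c_1,\dots,c_N>0.
\end{equation}
Call constraint $k$ \emph{tight} at $\bm x\in P$ if $|\inn{\bm v_k}{\bm x}|=c_k$. The constraints tight at $\bm x$ cut out the affine subspace
\[
F(\bm x):=\{\bm x'\in\setR^n:\inn{\bm v_k}{\bm x'}=\inn{\bm v_k}{\bm x}\text{ for all $k$ tight at }\bm x\}.
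\]
In particular, at least $n-\dim F(\bm x)$ constraints are tight at $\bm x$.

\begin{theorem}\label{thm:projection}
Let $P\subseteq[-1,1]^n$ be as in~\eqref{eq:polytope}, let $\sigma>0$, and let $\bm x:=\Pi_P(\sigma\bm g)$ with $\bm g\sim N(\bm 0,\bm I_n)$. Then
\begin{enumerate}
\item[(a)] $\E[\dim F(\bm x)]\le n/\sigma$;
\item[(b)] $\|\inn{\bm a}{\bm x}\|_{L^p}\le 2\sigma\sqrt p\,\|\bm a\|_2$ for all $\bm a\in\setR^n$ and $2\le p<\infty$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the measure of $P$. We deduce Theorems~\ref{thm:partial} and~\ref{thm:full} in Section~\ref{sec:main} and prove Theorem~\ref{thm:projection} in Section~\ref{sec:projection}. The results of~\cite{RR23} on general convex bodies are neither used nor reproved.

The ingredients have the following sources. The algorithm is that of Rothvoss~\cite{Rot17}. Showing that most tight constraints must be coordinates is the strategy of Lovett and Meka~\cite{LM15}. The estimate on row norms, the passage from $\ell_p$ and $\ell_\infty$ to $\ell_q$, and the reduction to a smaller exponent are from~\cite{RR23}, and the use of subgaussian moments of the coloring is from~\cite{RR22}. The identity behind~(a) is known in statistics as the formula for the \emph{degrees of freedom} of a projection~\cite{Ste81,MW00,TT12}. The proof of~(b) is the rotation argument of Maurey and Pisier~\cite{Pis86}. What is new, as far as we know, is the observation that (a) and (b) alone suffice to analyze Rothvoss's algorithm on a polytope.

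\section{Preliminaries}

We use three textbook facts.

\medskip
\noindent\textbf{Norms.} H\"older's inequality gives $\|\bm z\|_r\le d^{1/r-1/p}\|\bm z\|_p$ for $\bm z\in\setR^d$ and $1\le r\le p\le\infty$.

\medskip
\noindent\textbf{Gaussians.} Let $g\sim N(0,1)$. Integration by parts gives $\E[g\,f(g)]=\E[f'(g)]$ for every Lipschitz $f:\setR\to\setR$. Also $\|g\|_{L^p}\le\sqrt p$ for $p\ge2$, because for $k=\lceil p/2\rceil$ we have $\E[g^{2k}]=1\cdot3\cdots(2k-1)\le k^k$.

\medskip
\noindent\textbf{Nearest points.} The map $\Pi_K$ is $1$-Lipschitz for every nonempty closed convex $K$. If $K=-K$, then $\Pi_K$ is odd, since the nearest point is unique.

\section{Main technical result}\label{sec:main}

We first prove the bound with $\sqrt p$ in place of the minimum. We allow an arbitrary symmetric box inside the cube, so that the statement can be iterated.

\begin{theorem}\label{thm:box}
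Let $2\le p<\infty$, let $\bm A\in\setR^{m\times n}$ have columns in $B_p^m$, and let $\bm b\in(0,1]^n$. Put $T:=128\sqrt p\,n^{1/2-1/p}$ and
\[
P:=\{\bm x\in\setR^n: |x_i|\le b_i\ \ \forall i\in[n],\quad |\inn{\bm A_j}{\bm x}|\le T\ \ \forall j\in[m]\}.
\]
Let $\bm x:=\Pi_P(16\bm g)$ with $\bm g\sim N(\bm0,\bm I_n)$. With probability at least $1/2$, we have $|x_i|=b_i$ for at least $n/2$ indices $i$, and $\|\bm A\bm x\|_q\le Tn^{1/q}$ for all $q\in[p,\infty]$.
\end{theorem}

\begin{proof}
Let $\bm u:=\bm A\bm x/T\in[-1,1]^m$. By Theorem~\ref{thm:projection}(b) and $\|\bm A_j\|_2\le n^{1/2-1/p}\|\bm A_j\|_p$,
\[
\E\|\bm u\|_p^p\le\sum_{j=1}^m\Big(\frac{32\sqrt p\,\|\bm A_j\|_2}{T}\Big)^p
\le 4^{-p}\sum_{j=1}^m\|\bm A_j\|_p^p=4^{-p}\sum_{i=1}^n\|\bm a_i\|_p^p\le\frac n{16}.
\]
By Theorem~\ref{thm:projection}(a), also $\E[\dim F(\bm x)]\le n/16$. Markov's inequality shows that, with probability at least $1/2$, both
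\[
\|\bm u\|_p^p\le n/4\qquad\text{and}\qquad\dim F(\bm x)\le n/4.
\]
In that event at least $3n/4$ constraints are tight at $\bm x$. A tight row has $|u_j|=1$, so at most $n/4$ rows are tight. The remaining $n/2$ or more tight constraints have the form $|x_i|=b_i$. Finally, $\|\bm u\|_\infty\le1$, and hence $\|\bm u\|_q^q\le\|\bm u\|_p^p\le n$ for $p\le q<\infty$.
\end{proof}

Computing $\bm x$ is a convex quadratic program, and we resample $\bm g$ until the conclusion holds for the given $q$. This takes at most two trials on average. Appendix~\ref{app:precision} deals with finite precision.

To get the logarithm, we apply Theorem~\ref{thm:box} with a smaller exponent.

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $r:=\min(p,6\log(2m/n))$, so that $2\le r\le p$ and $r<\infty$. With $\rho:=m^{1/r-1/p}$, the vectors $\bm a_i/\rho$ lie in $B_r^m$. Write $\beta_s:=1/2-1/s+1/q$. Theorem~\ref{thm:box}, applied to $\bm A/\rho$ with exponent $r$ and $\bm b=(1,\dots,1)$, colors at least $n/2$ coordinates and gives $\|\bm A\bm x\|_q\le128\sqrt r\,\rho\,n^{\beta_r}$. The quantity $(m/n)^{1/r-1/p}$ equals $1$ if $r=p$ and is at most $e^{1/6}$ otherwise. Since $\sqrt6\,e^{1/6}<3$,
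\begin{equation}\label{eq:exponent}
\sqrt r\,\rho\,n^{\beta_r}=\sqrt r\,\Big(\frac mn\Big)^{1/r-1/p}n^{\beta_p}\le3\sqrt{\min\Big(p,\log\frac{2m}n\Big)}\cdot n^{\beta_p},
\end{equation}
and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Keep $r$, $\rho$ and $\beta_s$ as above, and note that $0<\beta_p\le1/2$. Either $r=p$, or $r\ge 6\log 2>4$ and so $\beta_r\ge1/4$. In both cases $\beta_p/2\le\beta_r\le1/2$.

Start from $\bm y:=\bm0$. While $S:=\{i:|y_i|<1\}$ is nonempty, apply Theorem~\ref{thm:box} with exponent $r$ to the vectors $\bm a_i/\rho$ for $i\in S$, taking $b_i:=1-|y_i|$. Extend the resulting $\bm x$ by zeros outside $S$. Both $\bm y+\bm x$ and $\bm y-\bm x$ lie in $[-1,1]^n$, and each $i\in S$ with $|x_i|=b_i$ is colored in at least one of them. So one of the two colors at least $|S|/4$ new coordinates, and we take it as the new $\bm y$.

After $t$ rounds $|S|\le(3/4)^tn$, so $\bm y\in\{-1,1\}^n$ after $O(\log 2n)$ rounds. By the triangle inequality and $(3/4)^\beta\le1-\beta/4$ for $\beta\in[0,1]$,
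\[
\|\bm A\bm y\|_q\le128\sqrt r\,\rho\sum_{t\ge0}\big((3/4)^tn\big)^{\beta_r}\le\frac{512}{\beta_r}\sqrt r\,\rho\,n^{\beta_r}\le\frac{1024}{\beta_p}\sqrt r\,\rho\,n^{\beta_r}.
\]
Now apply~\eqref{eq:exponent}.
\end{proof}

\section{Partial coloring via projection}\label{sec:projection}

It remains to prove Theorem~\ref{thm:projection}. Write $\Pi:=\Pi_P$. The first step is to read off $\dim F$ from the \emph{divergence} $\dv\Pi:=\sum_i\partial\Pi_i/\partial z_i$. The following lemma is known (see~\cite{MW00,TT12}); we include a proof.

\begin{lemma}\label{lem:divergence}
For almost every $\bm z\in\setR^n$, the map $\Pi$ is affine in a neighborhood of $\bm z$ and $\dv\Pi(\bm z)=\dim F(\Pi(\bm z))$.
\end{lemma}

\begin{proof}
For any $\bm z$, let $F:=F(\Pi(\bm z))$. The polytope contains a neighborhood of $\Pi(\bm z)$ in $F$. So $\Pi(\bm z)$ is a local, hence global, minimizer on $F$ of the distance to $\bm z$. That is, $\Pi(\bm z)=\Pi_F(\bm z)$.

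Only finitely many subspaces $F$ occur. The corresponding maps $\Pi_F$ are affine and distinct, so for almost every $\bm z$ their values at $\bm z$ are pairwise distinct. At every point the continuous map $\Pi$ equals one of them, so near such a $\bm z$ it must keep equal to the same one. The linear part of $\Pi_F$ is an orthogonal projection of rank $\dim F$, and its trace is $\dim F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projection}]
(a) Since $\Pi$ is Lipschitz, we may integrate by parts in each $g_i$, with the other coordinates held fixed. Together with Lemma~\ref{lem:divergence} and $\bm x\in[-1,1]^n$, this gives
\[
\sigma\E[\dim F(\bm x)]=\sigma\E[(\dv\Pi)(\sigma\bm g)]=\E[\inn{\bm g}{\Pi(\sigma\bm g)}]\le\E\|\bm g\|_1\le n.
\]

(b) The function $f(\bm z):=\inn{\bm a}{\Pi(\sigma\bm z)}$ is odd and $L$-Lipschitz with $L:=\sigma\|\bm a\|_2$. By Lemma~\ref{lem:divergence} it is differentiable almost everywhere. Let $\bm h$ be an independent copy of $\bm g$, and put
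\[
\bm g_\theta:=\bm g\cos\theta+\bm h\sin\theta,\qquad \bm h_\theta:=\frac{d\bm g_\theta}{d\theta}=-\bm g\sin\theta+\bm h\cos\theta.
\]
For each $\theta$, the vectors $\bm g_\theta$ and $\bm h_\theta$ are independent standard Gaussians. By Fubini's theorem, almost surely $f$ is differentiable at $\bm g_\theta$ for almost every $\theta$. As $\bm g_0=\bm g$ and $\bm g_\pi=-\bm g$, we obtain
\[
-2f(\bm g)=f(\bm g_\pi)-f(\bm g_0)=\int_0^\pi\inn{\nabla f(\bm g_\theta)}{\bm h_\theta}\,d\theta.
\]
Conditioned on $\bm g_\theta$, the integrand is a centered Gaussian with standard deviation at most $L$, so its $L^p$-norm is at most $L\sqrt p$. The triangle inequality in $L^p$ now yields $\|f(\bm g)\|_{L^p}\le\frac\pi2L\sqrt p\le2L\sqrt p$.
\end{proof}

\section{Open problems}

Reis and Rothvoss~\cite{RR23} conjectured that the denominator in Theorem~\ref{thm:full} can be removed. The case $(p,q)=(2,\infty)$ is the Koml\'os bound of~\cite{GFL26a}. Our argument does not address this conjecture, since the loss comes from adding up the rounds.

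Theorem~\ref{thm:projection}(b) holds for every symmetric closed convex set, whereas Lemma~\ref{lem:divergence} is specific to polyhedra. It would be interesting to know whether a divergence computation also gives the partial coloring theorem of~\cite{RR23} for all symmetric convex bodies of Gaussian measure $e^{-O(n)}$.

\appendix
\section{Finite precision}\label{app:precision}

The algorithm was described with real numbers. For rational input it can be run with polynomially many bits, at the price of a larger constant $C$.

Theorem~\ref{thm:box} remains true, with the same proof, for any larger value of $T$. So we may round the bound on the rows of $\bm A$ up to a rational number, within a factor of two. Let $\delta$ be the largest power of two that is at most $n^{-2}$, and suppose that the $b_i$ are multiples of $\delta$. Instead of $\bm g$, sample a rational vector $\bm g'$ with $O(\log 2n)$ bits per coordinate, coupled to $\bm g$ so that $\|\bm g-\bm g'\|_2\le\delta/16$ with probability at least $9/10$. A convex quadratic program with rational data can be solved exactly in polynomial time~\cite{KTK80}, so we can compute $\bm x':=\Pi_P(16\bm g')$. When the coupling succeeds, $\|\bm x'-\bm x\|_2\le\delta$.

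Move each $x_i'$ that is within $\delta$ of an endpoint of $[-b_i,b_i]$ to a nearest endpoint, and round the other coordinates toward zero to multiples of $\delta$. The resulting vector $\bm x''$ lies in the box, has $|x_i''|=b_i$ whenever $|x_i|=b_i$, and satisfies $\|\bm x''-\bm x\|_\infty\le2\delta$. Since $\|\bm a_i\|_q\le1$, the discrepancy changes by at most $2\delta n$.

A trial thus succeeds with probability at least $2/5$. To test it, count the colored coordinates and evaluate the norm to within a factor of two. In the proof of Theorem~\ref{thm:full}, the entries of $\bm y$ and $\bm b$ remain multiples of $\delta$. There are at most $n$ rounds, so the total rounding error is $O(\delta n^2)=O(1)$, which both bounds absorb.

\end{document}
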